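\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Expr}{Expr}
\newcommand{\exprpp}{\Expr_{\operatorname{pp}}}
\newcommand{\exprep}{\Expr_{\operatorname{ep}}}
\newcommand{\exprex}{\Expr_{\operatorname{ex}}}
\newcommand{\F}{\mathcal F}

\title{Decidability of definability: a finite proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta$ be an ordered, homogeneous, finitely bounded Ramsey structure with a finite relational signature. Bodirsky, Pinsker, and Tsankov proved that one can decide, for relations $R_0,\dots,R_n$ definable in $\Delta$, whether $R_0$ has a primitive positive definition from $R_1,\dots,R_n$.

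We give a short, self-contained proof. The algorithm writes down one primitive positive formula, and if this formula does not define $R_0$, then none does. The argument uses neither preservation theorems, nor compactness, nor topological dynamics, and it needs no Ramsey theorem for products or for expansions by constants. It also covers existential and existential positive definability, and bounds the number of quantifiers in a definition in terms of Ramsey numbers.
\end{abstract}

\maketitle

\section{Motivation and the Main Result}\label{sect:intro}

Suppose that we are handed a structure $\Theta$ and a relation $R$ on its domain, and want to know whether $\Theta$ defines $R$. Trying out formulas one after the other will confirm a positive answer. The difficulty is to know when to give up. It would disappear if we could name in advance one formula which defines $R$ whenever any formula does.

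We are going to do this for \emph{primitive positive} formulas, that is, existentially quantified conjunctions of atomic formulas, equalities included. These formulas are the basic tool for comparing constraint satisfaction problems, because adding a primitive positive definable relation to a template does not make its problem harder. For finite $\Theta$, a formula of the desired kind has long been known~\cite{BKKR,Geiger}: it describes a suitable power $\Theta^m$, with one variable for each element. We will see that for many infinite $\Theta$, a computable finite part of such a power is enough.

The computational problem is the one introduced in~\cite{BPT}. Fix a structure $\Gamma$ with domain $D$ and finite relational signature. An instance of $\exprpp(\Gamma)$ consists of quantifier-free formulas $\phi_0,\dots,\phi_n$, defining relations $R_0,\dots,R_n$ in $\Gamma$. It asks whether $R:=R_0$ is primitive positive definable in $\Theta:=(D;R_1,\dots,R_n)$.

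The \emph{age} of a relational structure $\Delta$ consists of the finite structures which embed into it; substructures are always induced. We call $\Delta$
\begin{itemize}
\item \emph{ordered} if one of its relations is a total order;
\item \emph{homogeneous} if each isomorphism between two of its finite substructures is the restriction of an automorphism;
\item \emph{finitely bounded} if, for some finite set $\F$ of finite structures, its age consists of exactly those finite structures into which no member of $\F$ embeds;
\item \emph{Ramsey} if for all $P,H$ in the age and all $q\geq1$, some $S$ in the age satisfies $S\to(H)^P_q$. This means that however the copies of $P$ in $S$ are colored with $q$ colors, $S$ contains a copy of $H$ in which all copies of $P$ have the same color.
\end{itemize}
A \emph{reduct} of $\Delta$ is a structure on the same domain whose relations are first-order definable in $\Delta$.

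\begin{thm}[Bodirsky, Pinsker, Tsankov~\cite{BPT}]\label{thm:pp}
Suppose that $\Delta$ has a finite relational signature and is ordered, homogeneous, finitely bounded, and Ramsey. If $\Gamma$ is a reduct of $\Delta$ with a finite relational signature, then $\exprpp(\Gamma)$ is decidable.
\end{thm}

The theorem applies, for instance, to $(\mathbb Q;<)$, to the random graph, and to an infinite set with equality alone. It has a companion for \emph{existential} formulas, where any quantifier-free formula may follow the existential quantifiers, and for \emph{existential positive} formulas, which in addition use no negation. We write $\exprex(\Gamma)$ and $\exprep(\Gamma)$ for the corresponding problems.

\begin{thm}[\cite{BPT}]\label{thm:exep}
For $\Gamma$ as in Theorem~\ref{thm:pp}, both $\exprex(\Gamma)$ and $\exprep(\Gamma)$ are decidable.
\end{thm}

We obtain both theorems from the following statement.

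\begin{thm}\label{thm:formula}
For $\Gamma$ as in Theorem~\ref{thm:pp}, one can compute from $\phi_0,\dots,\phi_n$ a primitive positive formula $\psi$ which defines in $\Theta$ the smallest primitive positive definable relation containing $R$.
\end{thm}

The proof in~\cite{BPT} searches for a polymorphism of $\Theta$ which violates $R$. It starts from the preservation theorem of Bodirsky and Ne\v{s}et\v{r}il~\cite{BN} and bounds the arity of the polymorphism. It then transfers the Ramsey property to expansions by constants, using the theorem of Kechris, Pestov, and Todor\v{c}evi\'c~\cite{KPT}, and further to products. A limit argument makes the polymorphism canonical. Finally, the possible behaviors of canonical functions are enumerated, and realized by a second limit argument. Some of these steps have since been shortened. Soki\'c gave a combinatorial proof of the transfer to constants, presented in~\cite{Survey}. Bodirsky and Pinsker~\cite{BP} derived the existence of canonical functions from the extreme amenability of powers and stabilizers of the automorphism group. The simplest earlier proof known to us is the original one with such replacements.

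Our proof does without this chain. It rests on two elementary lemmas, one for the Ramsey property and one for finite boundedness, and on two choices in the design of $\psi$. First, $\psi$ has a conjunct for \emph{every} possible position of its free variables in a finite power $S^m$. The position can then be colored like any other argument, so no constants have to be fixed. Second, all $m$ coordinates are moved by the \emph{same} embedding, so the Ramsey property is applied only to $\Delta$ itself. We never construct a polymorphism, and the algorithm involves no behaviors.

The individual ideas have precedents. Lemma~\ref{lem:stretch} is the method of Ramsey's own decision procedure~\cite{Ramsey} and of Ehrenfeucht and Mostowski~\cite{EM}. The same principle underlies canonical functions in~\cite{BPT}, and is applied to infinite systems of constraints in~\cite{KKOT}. Lemma~\ref{lem:glue} is a finite form of the last step of~\cite{BPT}; the argument also occurs in~\cite[Section~3]{BM}. Using one coordinate per orbit of $R$ is the idea of the arity bound, which goes back to~\cite{BK}. Varying the position of the free variables is modeled on Soki\'c's proof and on the co-induced action in~\cite{BPT}. Moving all coordinates together corresponds to diagonal canonicity; see~\cite{MP}. Our contribution is to apply these ideas directly to one finite formula, which makes the rest of the machinery unnecessary. No result from the works just cited is used below.

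Section~\ref{sect:types} explains how to compute with relations on $D$, and Section~\ref{sect:local} contains the two lemmas. In Section~\ref{sect:algorithm} we construct $\psi$ and prove the three theorems. Section~\ref{sect:discussion} compares the resulting algorithm with the original one.

\section{Computing with Types}\label{sect:types}

From now on $\Delta$ and $\Gamma$ are as in Theorem~\ref{thm:pp}, $\tau$ is the signature of $\Delta$, and $\F$ witnesses that $\Delta$ is finitely bounded. A subset of $D$ is identified with the substructure of $\Delta$ it induces, and embeddings are embeddings of $\tau$-structures. Maps are applied to tuples entry by entry.

The \emph{type} $\tp(a)$ of $a\in D^j$ is the set of atomic $\tau$-formulas in $x_1,\dots,x_j$, including equalities, which hold for $a$. There are finitely many such \emph{$j$-types} for each $j$, and embeddings preserve them. Call a relation on $D$ \emph{invariant} if membership in it depends only on the type. By homogeneity, any two tuples of the same type are related by an automorphism. Hence every relation which is first-order definable in $\Delta$ is invariant. We represent an invariant relation by the list of the types of its tuples.

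\begin{lem}\label{lem:compute}
The age of $\Delta$ is decidable, and the $j$-types can be listed for any given $j$. Given invariant relations and an existential formula over them, one can compute the relation defined by the formula.
\end{lem}

\begin{proof}
Membership in the age is tested using $\F$. The $j$-types can be read off from the members of the age with at most $j$ elements. Now consider a formula $\exists y.\,\theta(x,y)$, where $x,y$ are tuples of variables and $\theta$ is quantifier-free. The type of a tuple determines whether it satisfies $\theta$. We go through the types of tuples $(x,y)$, keep those which satisfy $\theta$, and restrict them to $x$. This gives the types of the tuples in the defined relation, which is invariant.
\end{proof}

The finitely many relations of $\Gamma$ are invariant, and we build their lists into the algorithm. By Lemma~\ref{lem:compute}, we may therefore assume that the input is given as lists of types for $R_0,\dots,R_n$.

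\section{From Local to Global}\label{sect:local}

\subsection{Stretching colorings}
We first show that any coloring of a suitable finite set $S$ can be imitated on all of $D$, in the sense that each small piece of the imitation already occurs in $S$.

\begin{lem}\label{lem:stretch}
Given $L,q\geq1$, one can compute, up to isomorphism, a finite set $S\subseteq D$ with the following property. For every $\chi\colon S^L\to\{1,\dots,q\}$ there is $\chi^*\colon D^L\to\{1,\dots,q\}$ such that each nonempty $X\subseteq D$ with $|X|\leq L$ has an embedding $e\colon X\to S$ satisfying
\[
\chi^*(a)=\chi(e(a))\qquad\text{for all } a\in X^L.
\]
\end{lem}

\begin{proof}
Let $t_1,\dots,t_s$ be the $L$-types, and let $P_i$ be the structure induced by the entries of a tuple of type $t_i$. Being finite and ordered, $P_i$ has no nontrivial automorphism. Each copy of $P_i$ is therefore enumerated by exactly one tuple of type $t_i$, and coloring these tuples amounts to coloring the copies of $P_i$.

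Choose $S_0,\dots,S_s$ in the age such that $S_0$ contains a tuple of every $L$-type and
\[
S_i\to(S_{i-1})^{P_i}_q\qquad\text{for }1\leq i\leq s.
\]
These structures exist because $\Delta$ is Ramsey. Each requirement can be checked by a finite computation, so they can be found by searching the age. Let $S\subseteq D$ be a copy of $S_s$.

Given $\chi$, pass to a copy of $S_{s-1}$ in $S$ in which all tuples of type $t_s$ have one color. Inside it, pass to a copy of $S_{s-2}$ in which the same holds for $t_{s-1}$, and so on. We end with a copy $T\subseteq S$ of $S_0$ such that on $T^L$ the color depends only on the type. For $a\in D^L$, let $\chi^*(a)$ be the common color of the tuples in $T^L$ of type $\tp(a)$.

Given $X$, list its elements in an $L$-tuple, with repetitions if necessary. Since $T$ contains a tuple of the same type, there is an embedding $e\colon X\to T$. It preserves types, so $\chi^*(a)=\chi(e(a))$ for all $a\in X^L$.
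\end{proof}

\subsection{Gluing maps}
Next we show that maps into $D$ which are defined on small sets can be combined into one map, provided that they agree up to type.

\begin{lem}\label{lem:glue}
Let $\ell\geq3$ be at least the size of every member of $\F$ and at least twice the arity of every symbol in $\tau$. Let $V$ be a finite set, and call $W\subseteq V$ \emph{small} if $|W|\leq\ell$. Suppose that we have a map $h_W\colon W\to D$ for every small $W$, and that for each $u\in V^\ell$ the type of $h_W(u)$ is the same for all small $W$ containing the entries of $u$. Then there is $h\colon V\to D$ such that $\tp(h(u))=\tp(h_W(u))$ for all small $W$ and all tuples $u$ over $W$.
\end{lem}

\begin{proof}
By repeating entries, we see that the hypothesis also holds for tuples shorter than $\ell$. We can thus make the following definitions, in which $W$ is any small set containing the elements in question. Put $v\sim v'$ if $h_W(v)=h_W(v')$. For $Q\in\tau$, let $Q(u)$ hold in $V$ if $Q(h_W(u))$ holds in $\Delta$.

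Any three elements lie in a common small set, so $\sim$ is an equivalence relation. If $Q$ is $r$-ary and $u,u'\in V^r$ are entrywise equivalent, then they lie in a common small set $W$, and $h_W(u)=h_W(u')$. So $Q(u)$ holds if and only if $Q(u')$ does, and we obtain a quotient $\tau$-structure $V/{\sim}$.

Any substructure of $V/{\sim}$ with at most $\ell$ elements embeds into $\Delta$: choose a set $W$ of representatives and apply $h_W$. Therefore no member of $\F$ embeds into $V/{\sim}$, and so $V/{\sim}$ embeds into $\Delta$. Let $h$ be the quotient map followed by such an embedding. By the definition of $\sim$ and of the relations on $V$, the tuples $h(u)$ and $h_W(u)$ satisfy the same atomic formulas whenever $u$ is a tuple over a small set $W$.
\end{proof}

\section{The Algorithm}\label{sect:algorithm}

We now prove Theorem~\ref{thm:formula}, for arbitrary invariant relations $R,R_1,\dots,R_n$ given by their lists of types. Let $k$ be the arity of $R$. We assume that $R$ is nonempty.\footnote{For $R=\emptyset$, let $\psi$ be $\bigwedge_j x_j=x_1\wedge\bigwedge_i R_i(x_1,\dots,x_1)$. A tuple satisfying this formula satisfies every primitive positive formula, as we can give all variables the same value. Under the convention that the false formula is atomic, take that formula instead.} Let $\rho_1,\dots,\rho_m$ be the types of its tuples.

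\subsection{Tables}
We think of the elements of $D^m$ as columns, so that a tuple over $D^m$ is a matrix with $m$ rows. In the power $\Theta^m$, such a tuple belongs to $R_i$ if all its rows belong to $R_i$ in $\Theta$. For $V\subseteq D^m$, we write $\Theta^m[V]$ for the substructure induced by $V$.

\begin{defn}
A \emph{table} is a tuple $p=(p_1,\dots,p_k)\in(D^m)^k$ whose $i$-th row has type $\rho_i$ for all $1\leq i\leq m$. It is a table \emph{in} $X\subseteq D$ if all its entries belong to $X$.
\end{defn}

An embedding $e\colon X\to Y$ between subsets of $D$, applied to all entries of a matrix, preserves the type of each row. Hence it sends tables to tables, and it induces a homomorphism $\Theta^m[X^m]\to\Theta^m[Y^m]$.

\subsection{Construction}
Choose $\ell$ as in Lemma~\ref{lem:glue}, and no smaller than the arities of $R,R_1,\dots,R_n$. Let $q$ be the number of $\ell$-types, set $L:=m(k+\ell)$, and compute $S$ from $L$ and $q$ by Lemma~\ref{lem:stretch}. Introduce a variable $y_v$ for each $v\in S^m$. For each table $p$ in $S$, let $\psi_p(x_1,\dots,x_k)$ be the formula
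\[
\exists (y_v)_{v\in S^m}.\ \bigwedge_{j=1}^k x_j=y_{p_j}\ \wedge\ \bigwedge_{i=1}^n\ \bigwedge_{(v_1,\dots,v_r)} R_i(y_{v_1},\dots,y_{v_r}),
\]
where the last conjunction runs over the tuples of $R_i$ in $\Theta^m[S^m]$. Thus, for $b\in D^k$,
\begin{equation}\label{eq:meaning}
\Theta\models\psi_p(b)\iff f(p)=b\text{ for some homomorphism }f\colon\Theta^m[S^m]\to\Theta.
\end{equation}
The algorithm outputs
\[
\psi:=\bigwedge_{p\text{ a table in }S}\psi_p ,
\]
with the quantified variables renamed apart and the quantifiers moved to the front. This formula is primitive positive, and can be computed from the isomorphism type of $S$.

\subsection{Verification}
Every tuple in $R$ satisfies $\psi$. Indeed, the $i$-th projection is a homomorphism $\Theta^m[S^m]\to\Theta$ which sends a table $p$ to its $i$-th row. By~\eqref{eq:meaning}, $\psi_p$ holds for one tuple of type $\rho_i$, and hence for all of them. The following proposition therefore completes the proof of Theorem~\ref{thm:formula}.

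\begin{prop}\label{prop:main}
If a primitive positive formula $\eta$ holds in $\Theta$ for all tuples in $R$, then it holds for every tuple $b$ satisfying $\psi$.
\end{prop}

\begin{proof}
Write $\eta$ as $\exists z.\,\theta(x,z)$, with $\theta$ a conjunction of atomic formulas, and fix any table $c$ in $D$. Each row of $c$ belongs to $R$, and so satisfies $\eta$. Taking witnesses for $z$ as the rows of a matrix $d$, we get $\Theta^m\models\theta(c,d)$. Let $V$ be the finite set of columns of $c$ and $d$. It suffices to find a homomorphism
\[
h\colon\Theta^m[V]\to\Theta\qquad\text{with}\qquad\tp(h(c))=\tp(b).
\]
For then $\theta(h(c),h(d))$ holds in $\Theta$, so $\eta$ holds for $h(c)$, and by invariance for $b$.

By~\eqref{eq:meaning}, we can choose for each table $p$ in $S$ a homomorphism $f_p\colon\Theta^m[S^m]\to\Theta$ with $f_p(p)=b$. Read an $L$-tuple over $D$ as a pair $(p,u)$ with $p\in(D^m)^k$ and $u\in(D^m)^\ell$. Color $S^L$ with the $q$ many $\ell$-types by setting
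\[
\chi(p,u):=\tp(f_p(u))
\]
when $p$ is a table, and arbitrarily otherwise. Let $\chi^*$ be the coloring of $D^L$ provided by Lemma~\ref{lem:stretch}.

Consider a set $W\subseteq V$ with $|W|\leq\ell$. The entries of $c$ and of the columns in $W$ form a set $X\subseteq D$ of size at most $L$. Take an embedding $e\colon X\to S$ as in Lemma~\ref{lem:stretch}. Since $e(c)$ is a table in $S$, we can define $h_W\colon W\to D$ by
\[
h_W(w):=f_{e(c)}(e(w)).
\]
This map has three properties.
\begin{itemize}
\item[(a)] It is a homomorphism $\Theta^m[W]\to\Theta$, being a composition of homomorphisms.
\item[(b)] If $W$ contains the columns of $c$, then $h_W(c)=f_{e(c)}(e(c))=b$.
\item[(c)] For all $u\in W^\ell$ we have $\tp(h_W(u))=\chi(e(c),e(u))=\chi^*(c,u)$.
\end{itemize}
The last term in (c) does not depend on $W$. So Lemma~\ref{lem:glue} applies, and yields a map $h\colon V\to D$.

If $u$ belongs to $R_i$ in $\Theta^m[V]$, then its columns form a small set $W$. By (a) we have $h_W(u)\in R_i$, and as $h(u)$ has the same type, $h(u)\in R_i$. Thus $h$ is a homomorphism. The columns of $c$ also form a small set, so (b) gives $\tp(h(c))=\tp(b)$.
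\end{proof}

\subsection{Decision}
It remains to read off the answers.

\begin{proof}[Proof of Theorem~\ref{thm:pp}]
By Theorem~\ref{thm:formula}, $R$ is primitive positive definable in $\Theta$ if and only if $\psi$ defines it. This can be checked by Lemma~\ref{lem:compute}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exep}]
Every existential positive formula is equivalent to a finite disjunction of primitive positive ones. In particular, the empty relation is existential positive definable if and only if it is primitive positive definable.

For nonempty $R$, compute for each $i\leq m$ the smallest primitive positive definable relation $C_i$ which contains all tuples of type $\rho_i$. If all $C_i$ are contained in $R$, then $R$ is their union and has an existential positive definition. Conversely, suppose that $R$ is a union of primitive positive definable relations. For each $i$, one of them contains a tuple of type $\rho_i$. Being invariant, it contains all such tuples, and hence contains $C_i$. So $\exprep(\Gamma)$ is decided by testing whether $C_i\subseteq R$ for all $i$.

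For $\exprex(\Gamma)$, add the relation $\neq$ and the complements of $R_1,\dots,R_n$ to $\Theta$. Pushing negations down to the atomic formulas shows that existential definability in $\Theta$ is the same as existential positive definability in this expansion.
\end{proof}

\section{Discussion and Open Problems}\label{sect:discussion}

The order and the Ramsey property were used only in Lemma~\ref{lem:stretch}. Finite boundedness was used in Lemma~\ref{lem:glue} and to decide the age, and homogeneity only to know that definable relations are invariant. The algorithm consults $\Delta$ solely through $\tau$ and $\F$. These data may therefore be made part of the input, together with the lists of types for the relations of $\Gamma$, under the promise that they describe a structure satisfying the hypotheses. The further results of~\cite{BPT}, on minimal monoids and clones and on undecidability without finite boundedness, are not reproved here.

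The algorithm of~\cite{BPT} does not output a definition, and that paper asks for bounds on the number of quantified variables needed. Some computable bound follows from decidability alone, by searching for definitions. Theorem~\ref{thm:formula} gives one in terms of Ramsey numbers. There are at most $|S|^{mk}$ tables in $S$, so a nonempty primitive positive definable relation always has a definition with at most
\[
|S|^{m(k+1)}
\]
quantified variables, where $S$ depends only on $\Delta$ and on the arities and the number $m$. For $\Delta=(\mathbb Q;<)$, the structure $S$ is a finite chain whose length comes from the classical theorem of Ramsey.

The price of the simpler proof is running time: our algorithm constructs $S$, whereas that of~\cite{BPT} never computes a Ramsey witness. We do not know whether definitions need to be anywhere near as large as $\psi$.

\begin{problem}
For fixed $\Delta$, is the number of quantified variables needed in a primitive positive definition bounded by an elementary function of the arities of $R,R_1,\dots,R_n$?
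\end{problem}

Finally, Proposition~\ref{prop:main} moves witnesses along maps which need not be surjective, and so says nothing about universal quantifiers. The following question from~\cite{BPT} is reported as still open in~\cite{FP}.

\begin{problem}
Does Theorem~\ref{thm:pp} remain true for first-order definability?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Survey}
M.~Bodirsky. Ramsey classes: examples and constructions. In \emph{Surveys in Combinatorics 2015}, Cambridge University Press, 2015. arXiv:1502.05146.

\bibitem{BK}
M.~Bodirsky and J.~K\'ara. The complexity of temporal constraint satisfaction problems. \emph{Journal of the ACM}, 57(2), 2010.

\bibitem{BM}
M.~Bodirsky and A.~Mottet. A dichotomy for first-order reducts of unary structures. \emph{Logical Methods in Computer Science}, 14(2:13), 2018.

\bibitem{BN}
M.~Bodirsky and J.~Ne\v{s}et\v{r}il. Constraint satisfaction with countable homogeneous templates. \emph{Journal of Logic and Computation}, 16(3):359--373, 2006.

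\bibitem{BP}
M.~Bodirsky and M.~Pinsker. Canonical functions: a proof via topological dynamics. \emph{Contributions to Discrete Mathematics}, 16(2), 2021. arXiv:1610.09660.

\bibitem{BPT}
M.~Bodirsky, M.~Pinsker, and T.~Tsankov. Decidability of definability. \emph{Journal of Symbolic Logic}, 78(4):1036--1054, 2013. arXiv:1012.2381.

\bibitem{BKKR}
V.~G. Bodnar\v{c}uk, L.~A. Kalu\v{z}nin, V.~N. Kotov, and B.~A. Romov. Galois theory for Post algebras I, II. \emph{Cybernetics}, 5, 1969.

\bibitem{EM}
A.~Ehrenfeucht and A.~Mostowski. Models of axiomatic theories admitting automorphisms. \emph{Fundamenta Mathematicae}, 43:50--68, 1956.

\bibitem{FP}
R.~Feller and M.~Pinsker. Decidability of interpretability. arXiv:2602.02302, 2026.

\bibitem{Geiger}
D.~Geiger. Closed systems of functions and predicates. \emph{Pacific Journal of Mathematics}, 27:95--100, 1968.

\bibitem{KPT}
A.~Kechris, V.~Pestov, and S.~Todor\v{c}evi\'c. Fra\"{\i}ss\'e limits, Ramsey theory, and topological dynamics of automorphism groups. \emph{Geometric and Functional Analysis}, 15(1):106--189, 2005.

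\bibitem{KKOT}
B.~Klin, E.~Kopczy\'nski, J.~Ochremiak, and S.~Toru\'nczyk. Locally finite constraint satisfaction problems. In \emph{Proceedings of LICS 2015}, pages 475--486.

\bibitem{MP}
A.~Mottet and M.~Pinsker. Smooth approximations and CSPs over finitely bounded homogeneous structures. In \emph{Proceedings of LICS 2022}.

\bibitem{Ramsey}
F.~P. Ramsey. On a problem of formal logic. \emph{Proceedings of the London Mathematical Society} (2), 30:264--286, 1930.

\end{thebibliography}

\end{document}
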